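\documentclass[pra,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\newcommand{\bn}{\boldsymbol{\nabla}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\cP}{{\cal P}}

\begin{document}
\title{Synthetic magnetism for local and nonlocal photon fluids beyond the band edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct artificial gauge potentials for the weak excitations of a photon fluid that remain accurate far from the band edge and are regular at the exceptional point. The theory covers second-order, Kerr, and nonlocal thermal nonlinearities. At fixed propagation constant the linearized equations reduce exactly to a scalar magnetic wave equation with a remainder that we bound explicitly. For a pump varying on the scale $1/\epsilon$, dropping the remainder shifts the real mode frequencies by $O(\epsilon^2)$, an order that is sharp, and changes a narrow-band beam by $O(\epsilon+\epsilon^2z)$. As examples we obtain Landau spectra with arbitrarily many flux quanta from a vortex-free pump, identify the effect of a complex flux, and show that nonlocality can reverse and amplify the flux of a vortex.
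\end{abstract}
\maketitle

\section{Introduction}

Light propagating in a nonlinear medium behaves as a two-dimensional Bose fluid, with the propagation distance playing the part of time \cite{CC}. The Bogoliubov excitations of such photon fluids have been measured in thermo-optical liquids, where the response is strongly nonlocal \cite{Vocke}, and in atomic vapors \cite{Fontaine}. It is natural to ask whether these excitations can be made to move like charges in a magnetic field, as laser-dressed atoms do \cite{Dal}.

Westerberg {\it et al.} \cite{West} showed how a structured pump can achieve this. They diagonalized the non-Hermitian matrix that couples signal and idler, and projected the diffraction term onto one of its eigenvectors. Diffraction is then a perturbation, so the resulting equation describes only the band edge, even for a uniform pump. It is also singular at the exceptional point, where the coupling equals the detuning, and a uniform Kerr fluid sits exactly at that point. No error bound was given, and nonlocal media and the effects of complex flux were left as open problems.

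Later work has produced emergent magnetic fields from pseudospin textures in wave mixing \cite{Karnieli,Nandi} and from nonparaxial spin-orbit coupling \cite{Stier}, and has examined SU(1,1) gauge fields for light \cite{Xiao}. For Bogoliubov excitations of arbitrary momentum, the vector potential due to a flow is known at the level of rays and wave packets \cite{ZDN,CW,ZW}, where it is a relative of the Aharonov-Bohm effect for water waves \cite{Berry}. General semiclassical methods give asymptotic reductions of coupled wave equations, in which the reduced operator is pseudodifferential \cite{LF,PST}.

Our goal is a scalar magnetic wave equation, with explicit error bounds, that is tied neither to the band edge nor to a local response. To obtain it we fix the frequency before forming the dressed states. Diallo and Henkel \cite{DH} used such a frequency-dependent rotation at the border of a condensate with a real wave function, where there is no magnetic field. We extend it to pumps with phase structure and to nonlocal media, and control the other channels by Feshbach's method \cite{Fesh}.

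Section \ref{model} brings the three types of medium to a common form. Section \ref{gauge} derives the gauge potentials and our main results, Eqs.~(\ref{exact}), (\ref{spec}), and (\ref{prop}). Examples follow in Sec.~\ref{examples}, and Sec.~\ref{summary} concludes.

\section{Model equations}\label{model}

We use the time $t=z/2k_0$, with $k_0$ the carrier wave number, so that diffraction is described by ${\bf p}^2=-\nabla^2$. A frequency $E$ is thus a shift of the propagation constant. The cross section $\Omega$ is either a smooth bounded region, on whose edge the weak fields vanish, or a periodic cell. The pump is stationary and undepleted, and all coefficients are smooth up to the boundary.

\subsection{Second-order nonlinearity}

Let $u$ be the signal and $w$ the complex conjugate of the idler. Taking equal refractive indices, as in Ref.~\cite{West}, we have
\begin{align}
i\partial_tu&=({\bf p}^2+D)u-\cP w,\nonumber\\
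-i\partial_tw&=({\bf p}^2+D)w-\cP^*u.\label{local}
\end{align}
The real detuning $D({\bf r})$ contains the phase mismatch and any guiding potential. The coupling $\cP=\Gamma e^{2iS}$, with $\Gamma\ge0$, is proportional to the pump field. The dressed states of Ref.~\cite{West} coalesce when $\Gamma$ equals the magnitude of the detuning.

\subsection{Third-order nonlinearity}

In a Kerr medium the envelope obeys $i\partial_t{\cal A}=({\bf p}^2+V+\gamma|{\cal A}|^2){\cal A}$. Linearizing about a solution $\Phi e^{-i\mu t}$ gives Eqs.~(\ref{local}) with
\begin{equation}
\cP=-\gamma\Phi^2,\qquad D=\gamma|\Phi|^2+\nabla^2\Phi/\Phi .
\end{equation}
We call these first two media {\it local}.

For a defocusing {\it nonlocal} medium we replace $\gamma|{\cal A}|^2$ by a finite sum $\sum_j\Theta_j$, where
\begin{equation}
(1-\sigma_j^2\nabla^2)\Theta_j=\gamma_j|{\cal A}|^2,\qquad\gamma_j>0 .
\end{equation}
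A single term gives the usual model of a thermal response \cite{Vocke}. Writing the fluctuation of $\Theta_j$ as $c_j\tau_j$, with $c_j=\sqrt{\gamma_j}/\sigma_j$, we find
\begin{align}
i\partial_tu&=({\bf p}^2+D)u+\Phi\textstyle\sum_jc_j\tau_j,\nonumber\\
-i\partial_tw&=({\bf p}^2+D)w+\Phi^*\textstyle\sum_jc_j\tau_j,\nonumber\\
0&=({\bf p}^2+\sigma_j^{-2})\tau_j-c_j(\Phi^*u+\Phi w).\label{nonlocal}
\end{align}
Now $D=\nabla^2\Phi/\Phi$, and $S$ denotes the phase of $\Phi$. We assume $s_j\equiv\sigma_j^{-2}-D>0$, as holds for a slowly varying pump.

To treat all cases together we set $\psi=(u,w,\tau_1,\ldots)$ and
\begin{align}
Z&={\rm diag}(1,-1,0,\ldots,0),\nonumber\\
J&={\rm diag}(1,1,-1,\ldots,-1),
\end{align}
keeping only two entries for local media. Equations (\ref{local}) and (\ref{nonlocal}) both have the form $iZ\partial_t\psi=({\bf p}^2+M_0)\psi$, with a matrix $M_0({\bf r})$. A mode $\psi\propto e^{-iEt}$ therefore satisfies
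\begin{equation}\label{L}
L_E\psi\equiv({\bf p}^2+M)\psi=0,\qquad M=M_0-EZ .
\end{equation}
For real $E$ the matrix $JM$ is Hermitian. Equation (\ref{L}) describes a multilevel atom at zero energy, in which $E$ acts as a detuning and each diffusing field is one more level. The kinetic term is proportional to the unit matrix, so only gradients of $M$ can mix its eigenvectors.

\section{Artificial gauge potentials}\label{gauge}

\subsection{Dressed states}

We seek a smooth matrix $T({\bf r},E)$ such that
\begin{equation}\label{T}
T^{-1}MT=\begin{pmatrix}-k^2&0\\0&N\end{pmatrix}.
\end{equation}
The first column $\chi$ of $T$ is the dressed state, the first row $v$ of $T^{-1}$ is its dual, and $k$ is the local wave number. We call the remaining channels {\it closed} if the eigenvalues of $N$ have positive real parts. Differentiating $M\chi=-k^2\chi$ with respect to $E$ gives
\begin{equation}\label{Q}
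Q\equiv\partial k^2/\partial E=vZ\chi .
\end{equation}

For local media we put $R=\sqrt{E^2+\Gamma^2}$ and
\begin{equation}\label{Tloc}
T=\frac{1}{\sqrt{2R}\sqrt{R+E}}
\begin{pmatrix}R+E&-\cP\\ \cP^*&R+E\end{pmatrix}.
\end{equation}
Multiplication yields
\begin{equation}
k^2=R-D,\qquad N=R+D,\qquad Q=E/R .
\end{equation}
With principal square roots, $T$ is smooth for all ${\rm Re}\,E>0$, including at zeros of the pump. It is also smooth for imaginary $E$ with $|E|<\min\Gamma$. For $E>0$ it is unitary, and for real $\cP$ it is then the rotation of Ref.~\cite{DH}. Since $T$ does not involve $D$, it is regular at the exceptional point. Modes with ${\rm Re}\,E<0$ follow from the symmetry
\begin{equation}\label{sym}
(u,w,E)\rightarrow(w^*,u^*,-E^*).
\end{equation}

For nonlocal media we take $E>0$. Let $\lambda=k^2+D$ and $\kappa=\sum_jc_j^2/(\lambda+s_j)$. Eliminating the $\tau_j$ gives
\begin{align}
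\det(M+k^2)&=[F(\lambda)-E^2]\textstyle\prod_j(\lambda+s_j),\nonumber\\
F(\lambda)&=\lambda^2+2|\Phi|^2\lambda\kappa .\label{F}
\end{align}
On $\lambda>0$ we have $F'>0$, and $F$ rises from zero to infinity. There is thus one simple positive root, which defines $k^2$ and has $Q=2E/F'>0$. No other root has ${\rm Re}\,\lambda\ge0$. Indeed, for ${\rm Re}\,\lambda\ge0$ and ${\rm Im}\,\lambda>0$ we have ${\rm Im}\,\lambda^2\ge0$ and ${\rm Im}(\lambda\kappa)>0$, so $F$ is not real if $\Phi\neq0$. The lower quadrant follows by conjugation, and for $\Phi=0$ the roots are $\pm E$ and $-s_j$. The other eigenvalues of $M$ therefore have real parts larger than $D$.

The eigenvector of the positive root is proportional to
\begin{equation}
u=1,\quad w=\frac{-\kappa\Phi^{*2}}{\lambda+E+\kappa|\Phi|^2},\quad
\tau_j=c_j\frac{\Phi^*+\Phi w}{\lambda+s_j}.
\end{equation}
As $\chi^\dagger J$ is a left eigenvector, Eq.~(\ref{Q}) implies $Q\,\chi^\dagger J\chi=|u|^2-|w|^2>0$. We may therefore normalize $\chi^\dagger J\chi=1$ and take $v=\chi^\dagger J$. Because $u\ne0$, applying $1-\chi v$ to all coordinate vectors but the first gives a smooth basis of the other channels, and hence a matrix $T$.

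When these channels are closed we can arrange that $N+N^\dagger>0$. If $N_0$ is the block in the basis just described, then $Y=\int_0^\infty e^{-N_0^\dagger s}e^{-N_0s}ds$ is smooth and positive, and $N_0^\dagger Y+YN_0=1$. Changing basis to $N=Y^{1/2}N_0Y^{-1/2}$ gives $N+N^\dagger=Y^{-1}$.

\subsection{Artificial gauge potentials}

We write $\psi=T(f,g)$, with $f$ a scalar, and define
\begin{equation}
iT^{-1}\bn T=\begin{pmatrix}{\bf A}&{\bf b}\\{\bf b}'&{\bf a}\end{pmatrix},
\end{equation}
together with $\bPi={\bf p}-{\bf A}$ and $\bPi_c={\bf p}-{\bf a}$. Squaring $T^{-1}{\bf p}T$ then gives
\begin{equation}\label{block}
T^{-1}L_ET=\begin{pmatrix}h&-C\\-C'&h_c\end{pmatrix},
\end{equation}
where
\begin{align}
h&=({\bf p}-{\bf A})^2+W-k^2,\qquad W={\bf b}\cdot{\bf b}',\label{h}\\
h_c&=\bPi_c^2+{\bf b}'\cdot{\bf b}+N,\\
C&=2\bPi\cdot{\bf b}+d=2{\bf b}\cdot\bPi_c-d,\label{C}\\
C'&=2{\bf b}'\cdot\bPi+d'.
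\end{align}
Here $d=i\bn\cdot{\bf b}+{\bf A}\cdot{\bf b}-{\bf b}\cdot{\bf a}$ and $d'=-i\bn\cdot{\bf b}'-{\bf a}\cdot{\bf b}'+{\bf b}'\cdot{\bf A}$ act by multiplication.

In each medium $\chi=e^{iS(Z-1)}\chi_0$ and $v=\chi_0^{\sf T}Je^{-iS(Z-1)}$, where $\chi_0$ is independent of $S$ and $\chi_0^{\sf T}J\chi_0=1$. Using ${\bf A}=iv\bn\chi$ and, by completeness, $W=\bn v\cdot\bn\chi-{\bf A}^2$, we obtain
\begin{align}
{\bf A}&=(1-Q)\bn S,\qquad {\bf B}=\bn S\times\bn Q,\label{A}\\
W&=\bn\chi_0^{\sf T}\cdot J\bn\chi_0+(\chi_0^{\sf T}Z^2\chi_0-Q^2)|\bn S|^2 .
\end{align}
These potentials are real for $E>0$, and they extend smoothly through zeros of the pump because $T$ does. For local media
\begin{equation}\label{Wloc}
W=\frac{E^2|\bn\Gamma|^2}{4R^4}+\frac{\Gamma^2|\bn S|^2}{R^2}.
\end{equation}

We next eliminate $g$ without approximation. Split ${\bf a}={\bf a}_1+i{\bf a}_2$ into Hermitian parts. Let $\beta$ be the maximum over $\Omega$ of $|{\bf b}|$, $|{\bf b}'|$, and $|{\bf a}_2|$, and $\beta_1$ that of $|d|$ and $|d'|$, using the Euclidean norm over all indices. Let $G$ be the minimum over $\Omega$ of the lowest eigenvalue of the Hermitian part of $N+{\bf b}'\cdot{\bf b}-{\bf a}_2^2$. The cross terms between ${\bf p}-{\bf a}_1$ and $i{\bf a}_2$ are anti-Hermitian, so
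\begin{equation}\label{coercive}
{\rm Re}\langle g,h_cg\rangle\ge\|({\bf p}-{\bf a}_1)g\|^2+G\|g\|^2,
\end{equation}
with $\|\cdot\|$ the $L^2$ norm. If $G>0$, the Lax-Milgram lemma shows that $h_c$ is invertible, with $\|h_c^{-1}\|\le1/G$. The lower row of Eq.~(\ref{block}) then fixes $g=h_c^{-1}C'f$. Inserting this in the upper row, and bounding $C'f$ and $C^\dagger f_1$ term by term, gives our first result.

{\it If $G>0$, the modes of frequency $E$ correspond one to one to the solutions of}
\begin{equation}\label{exact}
[({\bf p}-{\bf A})^2+W-k^2-\Sigma]f=0,
\end{equation}
{\it where $\Sigma=Ch_c^{-1}C'$ satisfies}
\begin{align}
|\langle f_1,\Sigma f\rangle|\le{}&G^{-1}(2\beta\|\bPi^\dagger f_1\|+\beta_1\|f_1\|)\nonumber\\
&\times(2\beta\|\bPi f\|+\beta_1\|f\|).\label{Sigma}
\end{align}
In local media this includes the complex frequencies allowed in Eq.~(\ref{Tloc}). For local media and $E>0$ the constants are simply
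\begin{equation}
G=\min(D+R+W),\quad\beta^2=\max W\le\max\frac{|\bn\cP|^2}{4R^2}.
\end{equation}

\subsection{Validity of the adiabatic approximation}

The adiabatic approximation consists of dropping $\Sigma$. We now bound its effect for $E$ in a compact interval $I$ of positive frequencies. All extrema, including those defining $\beta$, $\beta_1$, and $G$, are taken over $\Omega$ and $I$. We assume
\begin{equation}\label{cond1}
G>0,\qquad\alpha\equiv8\beta^2/G<1 .
\end{equation}
Let $K^2=\max(0,\max(k^2-W))$, so that
\begin{equation}\label{K}
\|\bPi f\|^2\le\langle f,hf\rangle+K^2\|f\|^2 .
\end{equation}
Let $\zeta$ bound the operator norms of $T^{-1}ZT$ and $T^\dagger ZT$. For local media $\zeta=1$.

\subsubsection{Mode frequencies}

For any $f$, the vector $\psi=T(f,h_c^{-1}C'f)$ satisfies $L_E\psi=\chi(h-\Sigma)f$ and $\chi^\dagger J\psi=f$. Hence
\begin{equation}\label{form}
\langle f,(h-\Sigma)f\rangle=\langle\psi,JL_E\psi\rangle,
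\end{equation}
which is real. Equations (\ref{Sigma}) and (\ref{K}) give $\pm\Sigma\le\alpha(h+K^2)+2\beta_1^2/G$ as quadratic forms, and so
\begin{gather}
(1-\alpha)(h-\eta)\le h-\Sigma\le(1+\alpha)(h+\eta),\label{sandwich}\\
\eta=\frac{8\beta^2K^2+2\beta_1^2}{G-8\beta^2}.\label{eta}
\end{gather}
Both $h$ and $h-\Sigma$ are thus self-adjoint with discrete spectra. We denote their ordered eigenvalues by $\mu_n(E)$ and $\tilde\mu_n(E)$. The adiabatic frequencies are the zeros of the $\mu_n$, and the exact ones are the zeros of the $\tilde\mu_n$. By the min-max principle,
\begin{equation}\label{minmax}
(1-\alpha)(\mu_n-\eta)\le\tilde\mu_n\le(1+\alpha)(\mu_n+\eta).
\end{equation}

To compare the zeros we need the slopes of these functions. By first-order perturbation theory, each one-sided derivative is the $E$ derivative of the quadratic form at some normalized eigenfunction \cite{Kato}. If $\mu_n\le\eta$, that eigenfunction has $\|\bPi f\|\le\bar K\equiv\sqrt{K^2+\eta}$. Equations (\ref{Q}) and (\ref{h}) then give $\mu_n'\le-\nu$, where
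\begin{equation}
\nu=Q_{\min}-2\bar K\max|\partial_E{\bf A}|-\max|\partial_EW| .
\end{equation}

At a zero of $\tilde\mu_n$ we have $L_E\psi=0$, so the derivative of Eq.~(\ref{form}) is $-\langle\psi,Z\psi\rangle$. Equation (\ref{sandwich}) gives $\langle f,hf\rangle\le\eta$ there, and hence $\|g\|\le g_0\equiv(2\beta\bar K+\beta_1)/G$. Since $\chi^\dagger Z\chi=Q$, it follows that $\langle\psi,Z\psi\rangle\ge Q_{\min}-\zeta g_0(2+g_0)$. Suppose therefore that
\begin{equation}\label{cond2}
\nu>0,\qquad Q_{\min}>\zeta g_0(2+g_0).
\end{equation}
Then $\mu_n$ and $\tilde\mu_n$ cross zero only downward, so each has at most one zero in $I$. We call these zeros $E_n^{\rm ad}$ and $E_n$. The $E_n$ list all exact modes in $I$, with multiplicity.

Within a distance $\eta/\nu$ of $E_n^{\rm ad}$, the function $\mu_n$ reaches $\eta$ on the left and $-\eta$ on the right. By Eq.~(\ref{minmax}), $\tilde\mu_n$ vanishes in between. Conversely $|\mu_n(E_n)|\le\eta$, so $\mu_n$ vanishes within $\eta/\nu$ of $E_n$. This proves our second result.

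{\it Assume Eqs.~(\ref{cond1}) and (\ref{cond2}). If either $E_n$ or $E_n^{\rm ad}$ lies in $I$, farther than $\eta/\nu$ from its ends, then both exist and}
\begin{equation}\label{spec}
|E_n-E_n^{\rm ad}|\le\eta/\nu .
\end{equation}
In local media $\Sigma\ge0$, so also $E_n\le E_n^{\rm ad}$. With cylindrical symmetry the same proof applies separately to each angular momentum.

\subsubsection{Propagation}

Consider a finite superposition of exact modes whose frequencies are real and within $\delta$ of a carrier $E\in I$. We write it as $e^{-iEt}TX(t)$, with $T$ evaluated at $E$ and $X=(f,g)$, and normalize $\sup_t\|X\|=1$. Then $iT^{-1}ZT\,\partial_tX=T^{-1}L_ET\,X$. We compare $f$ with the solution of
\begin{equation}\label{env}
iQ\,\partial_tf_{\rm ad}=[({\bf p}-{\bf A})^2+W-k^2]f_{\rm ad}
\end{equation}
that starts from $f_{\rm ad}(0)=f(0)$.

Bernstein's inequality states that a bounded function with frequencies in $[-\delta,\delta]$ has a derivative bounded by $\delta$ times its supremum \cite{Boas}. Pairing with fixed vectors extends this to $X$ and $g$, so $\|\partial_tX\|\le\delta$. With $P=\sup_t\|\bPi f\|$, the lower row of the equation of motion gives
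\begin{equation}
\|h_cg\|\le\rho\equiv\zeta\delta+\beta_1+2\beta P .
\end{equation}
The right side of Eq.~(\ref{coercive}) is then at most $\rho\|g\|$, whence
\begin{equation}
\|g\|\le\frac{\rho}{G},\quad\|({\bf p}-{\bf a}_1)g\|\le\frac{\rho}{2\sqrt G},\quad
\|\partial_tg\|\le\frac{\delta\rho}{G}.
\end{equation}
Pairing the upper row with $f$ and using Eq.~(\ref{K}) gives $P^2\le K^2+\zeta\delta+\rho^2/G$. Therefore
\begin{equation}\label{P}
(1-\alpha)P^2\le K^2+\zeta\delta+2(\zeta\delta+\beta_1)^2/G,
\end{equation}
which bounds $\rho$ in terms of the pump and the bandwidth.

The upper row also gives $\|iQ\partial_tf-hf\|\le\|Cg\|+\zeta\|\partial_tg\|$. By the second form of Eq.~(\ref{C}), $\|Cg\|\le\beta\rho/\sqrt G+(2\beta^2+\beta_1)\rho/G$. Equation (\ref{env}) conserves $\int Q|f_{\rm ad}|^2d^2r$, so we may integrate this residual in time to obtain our third result.

{\it Under Eq.~(\ref{cond1}), for all $t$,}
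\begin{align}
&\|X(t)-(f_{\rm ad}(t),0)\|\nonumber\\
&\quad\le\frac{\rho}{G}+\frac{\rho|t|}{Q_{\min}}
\left[\frac{\beta}{\sqrt G}+\frac{2\beta^2+\beta_1+\zeta\delta}{G}\right].\label{prop}
\end{align}

\subsection{Discussion}

Let the pump and $D$ be functions of $\epsilon{\bf r}$ with uniformly bounded derivatives, and let the other channels be uniformly closed. For fixed $I$, closure is automatic in second-order media with $D\ge0$, whether $\Gamma$ is below, at, or above $D$. It also holds at small $\epsilon$ in Kerr and nonlocal fluids with $\nabla^2\Phi/\Phi=O(\epsilon^2)$. Then $\beta$ and $\partial_E{\bf A}$ are $O(\epsilon)$, while $\beta_1$ and $\partial_EW$ are $O(\epsilon^2)$, and $G$ and $Q_{\min}$ stay away from zero. All our conditions hold for small $\epsilon$, and for $\delta=O(\epsilon)$ we have
\begin{align}
E_n-E_n^{\rm ad}&=O(\epsilon^2),\nonumber\\
\|X-(f_{\rm ad},0)\|&=O(\epsilon+\epsilon^2|t|).
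\end{align}
The magnetic term $2{\bf A}\cdot{\bf p}$ is of order $\epsilon$. It therefore produces phases of order one while the error is still $O(\epsilon)$.

The bounds also cover both ends of the spectrum. For any fixed smooth pump in a local medium, take $I=[E,2E]$ with $E$ large. Then $\beta,\beta_1=O(1/E)$, both $G$ and $K^2$ are of order $E$, and $\nu\to1$, so the frequency error is $O(E^{-2})$. For phonons, take a slowly varying defocusing Kerr fluid in a periodic cell, with $\Gamma$ bounded away from zero and $\epsilon\le E\le1$. Then $K=O(E)$, $\eta=O(\epsilon^2E^2)$, and $g_0=O(\epsilon E)$, while $Q_{\min}$ and $\nu$ are of order $E$. The {\it relative} frequency error thus remains $O(\epsilon^2)$ down to wavelengths comparable to the scale of the pump.

The order $\epsilon^2$ is sharp. For uniform $\Gamma$ and $D$ and a tilt $S={\bf q}\cdot{\bf r}$, a mode with $u\propto e^{i({\bf p}+{\bf q})\cdot{\bf r}}$ obeys exactly
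\begin{equation}
p^2+q^2+D=\sqrt{(E-2{\bf q}\cdot{\bf p})^2+\Gamma^2}.
\end{equation}
The equation $hf=0$ replaces the right side by $R-2Q\,{\bf q}\cdot{\bf p}$. It omits $2\Gamma^2({\bf q}\cdot{\bf p})^2/R^3+O(q^3)$, and it is exact at $q=0$. By comparison, at $q=0$ and without a guide the equation of Ref.~\cite{West} gives
\begin{equation}
E=\sqrt{D^2-\Gamma^2}+\frac{Dp^2}{\sqrt{D^2-\Gamma^2}}
\end{equation}
in place of $\sqrt{(p^2+D)^2-\Gamma^2}$. That error is present at $\epsilon=0$ and diverges as $D\to\Gamma$.

The earlier theory is recovered at the band edge $E\simeq\sqrt{D^2-\Gamma^2}$. There $Q=\sech\theta$ with $\tanh\theta=\Gamma/D$, and Eq.~(\ref{A}) with $\phi=-2S$ becomes the real part of the vector potential of Ref.~\cite{West}. An imaginary gradient term, as found there, results from the rescaling $f=\sqrt{\cosh\theta}\,\psi_1$. Equation (\ref{Wloc}) reproduces the earlier scalar potential apart from the sign of its $(\bn\theta)^2$ term, which is positive when the operator ordering is kept.

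For a slowly varying pump $Q=2k/v_g$, with $v_g$ the group velocity in the fluid at rest. The phase accumulated along a ray by Eq.~(\ref{A}) is therefore the known one \cite{Berry,ZDN,CW}. Equations (\ref{spec}) and (\ref{prop}) show that this potential governs the full wave problem, turning points and caustics included, with a stated error.

\section{Synthetic magnetism}\label{examples}

\subsection{Second-order nonlinearity}

In a local medium $0<Q\le1$ for $E>0$. A pump $\Gamma(r)e^{i\varphi}$, as used in Ref.~\cite{West}, therefore threads less than half a flux quantum through any centered disk. Tilted beams avoid this limit for atoms \cite{Juz}, but here the factor $Q$ in Eq.~(\ref{env}) also makes the mass nonuniform. The variations of field and mass can be made to cancel. In the half plane $x>0$ we choose
\begin{equation}
S=qy,\qquad\Gamma=E_0\sqrt{e^{4x/L}-1},
\end{equation}
and $D=E_0e^{2x/L}-W_0$, where $W_0$ is Eq.~(\ref{Wloc}) at $E=E_0$. Since $\nabla^2\cP/\cP$ is real, this pump is stationary in a suitable index profile at the pump wavelength.

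At the carrier $E_0$ we have $h=\bPi^2$ and
\begin{equation}
Q=e^{-2x/L},\qquad B=B_0Q,\qquad B_0=2q/L .
\end{equation}
The conformal map $\xi=Le^{-(x+iy)/L}$ has $d^2\xi=Q\,d^2r$ and leaves $\int|\bPi f|^2d^2r$ invariant. In the $\xi$ plane, Eq.~(\ref{env}) is thus exactly the Schr\"odinger equation with constant mass in the uniform field $B_0$. We take $\Omega$ to be one preimage of the disk $|\xi-L/2|<L/4$. This disk holds $qL/16$ flux quanta, a number that can be chosen freely. Let $\Lambda_n$ be the Dirichlet eigenvalues of its Landau Hamiltonian.

Now fix $q$, $L$, and $n$, set $I=[E_0-1,E_0+\Lambda_n+1]$, and let $E_0$ grow. The matrix $T$ depends on $E$ and $E_0$ only through their ratio. Hence $\beta$ and $\beta_1$ stay bounded, while $\partial_E{\bf A}$, $\partial_EW$, and $1/G$ are $O(1/E_0)$. Moreover,
\begin{equation}
h(E)=\bPi^2(E_0)-(E-E_0)e^{-2x/L}+O(1/E_0),
\end{equation}
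where the error is a form bounded relative to ${\bf p}^2+1$. The $n$th eigenvalue of the leading operator vanishes at $E-E_0=\Lambda_n$ and has slope at most $-1/16$. Thus $E_n^{\rm ad}=E_0+\Lambda_n+O(1/E_0)$. Also $K$ is bounded, $\eta$ and $g_0$ are $O(1/E_0)$, and $\nu\to1/16$. Equation (\ref{spec}) now gives
\begin{equation}
E_n=E_0+\Lambda_n+O(1/E_0)
\end{equation}
for the full signal and idler equations. Photonic Landau levels are known in strained lattices and twisted cavities \cite{Rechtsman,Schine}; here the field is supplied by a pump without vortices.

We turn to amplified modes, for which $Q$ and the flux are complex. Take a cylindrically symmetric medium with $\cP=\Gamma(r)e^{i\ell\varphi}$, and $u,f\propto e^{i(m+\ell/2)\varphi}$. The angular terms of $h$ combine to
\begin{equation}
\frac{(m+Q\ell/2)^2+(1-Q^2)\ell^2/4}{r^2}
=\frac{m^2+\ell^2/4+m\ell Q}{r^2}.
\end{equation}
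The only term odd in $m$ is $m\ell Q/r^2$. It is the first-order change of $-R$ under the {\it real} Doppler shift $E\to E-m\ell/r^2$, which suggests that a complex flux rotates the beam without favoring either sense of circulation. This is exactly true. The standard symmetry (\ref{sym}) sends $(m,E)$ to $(-m,-E^*)$, so the two modes have equal gain. For $m\neq0$ the intensity of their superposition is $e^{2t\,{\rm Im}E}$ times a function of $r$ and $m\varphi-t\,{\rm Re}E$. The amplified pattern therefore turns rigidly at the rate ${\rm Re}E/m$.

\subsection{Third-order nonlinearity}

Consider a thermal medium with a single nonlocal length $\sigma$, in a disk of radius $1/\epsilon$. We take the vortex $\Phi=\Phi_0J_\ell(j_\ell\epsilon r)e^{i\ell\varphi}$, where $j_\ell$ is the first positive zero of the Bessel function $J_\ell$. It has $D=-(j_\ell\epsilon)^2$ and is stationary in the guide $V=\mu-\Theta+D$. For small $\epsilon$ our bounds hold on the whole disk, including the core.

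With $\Gamma=\gamma|\Phi|^2$, Eq.~(\ref{F}) gives, up to $O(\epsilon^2)$,
\begin{equation}
E^2=k^4+\frac{2\Gamma k^2}{1+\sigma^2k^2},\quad
Q=\frac{E}{k^2+\Gamma(1+\sigma^2k^2)^{-2}}.
\end{equation}
The flux inside radius $r$ is $\ell[1-Q(r)]$ quanta. In a Kerr fluid it lies between zero and $\ell$. Here, subtracting the square of the denominator of $Q$ from $E^2$ shows that
\begin{equation}
Q>1\quad\Longleftrightarrow\quad2\sigma^2k^4(1+\sigma^2k^2)^2>\Gamma
\end{equation}
wherever $\Gamma>0$. As the frequency rises, the enclosed flux therefore passes through zero once and changes sign. The reversed flux can be large. At $\sigma^2k^2=(2\Gamma\sigma^2)^{1/3}$ we find
\begin{equation}
Q\simeq\tfrac23(2\Gamma\sigma^2)^{1/6}\qquad(\Gamma\sigma^2\gg1),
\end{equation}
where $\epsilon$ is taken small at fixed $\Gamma\sigma^2$. A singly charged vortex can thus present an arbitrarily large flux. Physically, nonlocality flattens the dispersion, and the slowed excitations are dragged by the flow for longer.

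\section{Summary and conclusions}\label{summary}

Forming the dressed states at fixed frequency gives a single vector potential, $(1-\partial k^2/\partial E)\bn S$, for second-order, Kerr, and nonlocal photon fluids. It contains the potential of Ref.~\cite{West} as its band-edge limit and is regular at the exceptional point. We have bounded the errors of the associated scalar equation for both mode frequencies and beam propagation, and have applied it to Landau spectra, complex flux, and nonlocal vortices.

Some cases remain outside the theory. The bounds (\ref{spec}) and (\ref{prop}) concern real frequencies. For amplified modes we have only the reduction (\ref{exact}), in local media, and it excludes purely imaginary $E$ with $|E|\ge\min\Gamma$. At low frequency our conditions can also fail for supersonic flow, or for vortex cores as narrow as the healing length. These regimes, and pumps that evolve along $z$, are natural subjects for further work.

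\begin{thebibliography}{99}
\bibitem{CC} I. Carusotto and C. Ciuti, Rev. Mod. Phys. {\bf 85}, 299 (2013).
\bibitem{Vocke} D. Vocke {\it et al.}, Optica {\bf 2}, 484 (2015); Phys. Rev. A {\bf 94}, 013849 (2016).
\bibitem{Fontaine} Q. Fontaine {\it et al.}, Phys. Rev. Lett. {\bf 121}, 183604 (2018).
\bibitem{Dal} J. Dalibard, F. Gerbier, G. Juzeli\=unas, and P. \"Ohberg, Rev. Mod. Phys. {\bf 83}, 1523 (2011).
\bibitem{West} N. Westerberg, C. Maitland, D. Faccio, K. Wilson, P. \"Ohberg, and E. M. Wright, Phys. Rev. A {\bf 94}, 023805 (2016); arXiv:1605.03788.
\bibitem{Karnieli} A. Karnieli, S. Tsesses, G. Bartal, and A. Arie, Nat. Commun. {\bf 12}, 1092 (2021).
\bibitem{Nandi} S. Nandi, A. Ghosh, A. K. Mohapatra, and R. Das, arXiv:2510.01820.
\bibitem{Stier} C. Stier and N. Cherroret, arXiv:2610.05493.
\bibitem{Xiao} W. Xiao, R.-Y. Zhang, Y. Cheng, and S. Wang, arXiv:2609.15262.
\bibitem{ZDN} C. Zhang, A. M. Dudarev, and Q. Niu, Phys. Rev. Lett. {\bf 97}, 040401 (2006).
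\bibitem{CW} A. Coutant and S. Weinfurtner, arXiv:1504.00691.
\bibitem{ZW} Q. Zhang and B. Wu, New J. Phys. {\bf 20}, 013024 (2018).
\bibitem{Berry} M. V. Berry, R. G. Chambers, M. D. Large, C. Upstill, and J. C. Walmsley, Eur. J. Phys. {\bf 1}, 154 (1980).
\bibitem{LF} R. G. Littlejohn and W. G. Flynn, Phys. Rev. A {\bf 44}, 5239 (1991).
\bibitem{PST} G. Panati, H. Spohn, and S. Teufel, Adv. Theor. Math. Phys. {\bf 7}, 145 (2003).
\bibitem{DH} A. Diallo and C. Henkel, J. Phys. B {\bf 48}, 165302 (2015); arXiv:1504.03164.
\bibitem{Fesh} H. Feshbach, Ann. Phys. (N.Y.) {\bf 5}, 357 (1958).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chaps. II and VII.
\bibitem{Boas} R. P. Boas, {\it Entire Functions} (Academic, New York, 1954), Chap. 11.
\bibitem{Juz} G. Juzeli\=unas, J. Ruseckas, P. \"Ohberg, and M. Fleischhauer, Phys. Rev. A {\bf 73}, 025602 (2006).
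\bibitem{Rechtsman} M. C. Rechtsman {\it et al.}, Nat. Photon. {\bf 7}, 153 (2013).
\bibitem{Schine} N. Schine, A. Ryou, A. Gromov, A. Sommer, and J. Simon, Nature {\bf 534}, 671 (2016).
\end{thebibliography}
\end{document}
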